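\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ii}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\wt}{wt}

\title{A Mirror Theorem for the $Z$-Manifold}
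\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rigid Calabi--Yau threefold has no Calabi--Yau mirror.
In 1993 Candelas, Derrick and Parkes proposed that the mirror of the standard
example, the $Z$-manifold, is a family of cubic sevenfolds modulo $\mu_3$.
We prove their prediction in genus zero, for the whole quantum connection of
rank $74$. This includes the twelve classes which do not come from the ambient
toric variety: they are governed by the periods of the three curves along which
the mirror is singular. We also prove mirror theorems in all moduli for the
rigid threefolds with $h^{1,1}=84$ and $90$, whose mirrors are the universal
families of cubic sevenfolds and of quartic double fivefolds.
\end{abstract}

\maketitle

\small
\setcounter{tocdepth}{1}
\tableofcontents
\normalsize

\setcounter{section}{-1}

\section{Introduction}

\subsection{Mirror symmetry for a rigid threefold}

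Let $\zeta=e^{2\pi\sqrt{-1}/3}$ and $\bar E=\CC/\ZZ[\zeta]$. The diagonal
action of $\mu_3$ on $\bar E^3$ has $27$ fixed points. Set
\[
  \cZ:=[\bar E^3/\mu_3].
\]
The \emph{$Z$-manifold} $Z$ is the crepant resolution of $\bar E^3/\mu_3$. It is
a Calabi--Yau threefold with $h^{1,1}=36$ and $h^{2,1}=0$. A mirror threefold
would have $h^{1,1}=0$, so it could not be K\"ahler.

Candelas--Derrick--Parkes \cite{CDP} proposed a mirror of dimension seven. Let
$x_1,x_2,x_3$ be three triples of variables, and consider
\begin{equation}\label{e:W}
  W=W_1(x_1)+W_2(x_2)+W_3(x_3)+T(x_1,x_2,x_3),
\end{equation}
where the $W_j$ are cubic forms and $T$ is trilinear. The cubic
$Y=\{W=0\}\subset\PP^8$ is preserved by
$(x_1,x_2,x_3)\mapsto(x_1,\zeta x_2,\zeta^2x_3)$, and the proposed mirror is
\[
  \cY:=[Y/\mu_3].
\]
The fixed locus consists of the plane cubics $C_j=\{W_j=0\}$, and
\begin{equation}\label{e:CR}
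  H^7_{CR}(\cY)=H^7(Y)^{\mu_3}\oplus\bigoplus_{j=1}^3H^1(C_j)^{\oplus2}
\end{equation}
has rank $62+12=74$, as does $H^{even}(Z)$. The family $\cY$ has $30$ moduli.
They should correspond to the subspace $H^2_0(Z)\subset H^2(Z)$ spanned by the
$27$ exceptional divisors and the fibers of the three projections to
$\bar E/\mu_3$. The prediction is
\[
  \text{$A$ model of $Z$ $\equiv$ $B$ model of $\cY$.}
\]

Together with the work of Schimmrigk \cite{Sch}, this example led to the notion
of a generalized Calabi--Yau manifold, for which Batyrev--Borisov \cite{BB} gave
a toric framework. Sheridan--Smith \cite{SS} proved homological mirror symmetry
for the pair $(Z,\cY)$, assuming certain foundational properties of the Fukaya
category. To our knowledge the enumerative prediction has remained unproved.
The mirror theorems of Givental \cite{Giv} and Coates--Corti--Iritani--Tseng
\cite{CCIT2,CCIT3} compute the \emph{ambient} quantum cohomology of a toric
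complete intersection, and Iritani \cite{Ir} deduced an isomorphism of
variations of Hodge structure for Batyrev's mirror hypersurfaces. Two things
separate $Z$ from that setting. Its toric data do not satisfy the nef partition
condition \cite[\S1.2]{SS}. More seriously, twelve of its even classes are not
ambient, and the quantum Lefschetz theorem does not compute their products.

\subsection{Mirror Theorem for the $Z$-manifold}

Our main result is the following.

\begin{theorem}[$=$ Theorem~\ref{t:Z}]\label{t:0.1}
Let $X$ be $Z$ or $\cZ$. There is an explicit mirror map from the moduli of
$\cY$ to $H^2_0(X)$, with invertible differential, under which the Gauss--Manin
connection on $H^7_{CR}(\cY)$ is isomorphic to the Dubrovin connection on
$H^{even}_{CR}(X)$. The isomorphism preserves the Hodge filtrations and, up to
a constant, the pairings.
\end{theorem}

Dividing by a larger group removes the non-ambient classes. One then obtains a
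mirror theorem over the whole K\"ahler moduli space.

\begin{theorem}[see Theorem~\ref{t:all}]\label{t:0.2}
Let $X$ be the rigid orbifold $[\bar E^3/\mu_3^2]$, or one of its crepant
resolutions constructed in Section~\ref{s:2.1}. The $A$ model of $X$, in all
$84$ moduli, is isomorphic to the $B$ model of the family of all cubic
sevenfolds. The same holds, in all $90$ moduli, for
$[(\CC/\ZZ[\sqrt{-1}])^3/\mu_4^2]$ and the quartics in $\PP(1^6,2^3)$. It also
holds for $[\bar E^r/\mu_3^{r-1}]$ and the cubics of dimension $3r-2$, for every
$r$, if one takes the $(p,p)$ part of quantum cohomology.
\end{theorem}

Completing squares turns a quartic in $\PP(1^6,2^3)$ into a double suspension of
a quartic double fivefold. Thus Theorem~\ref{t:0.2} covers the two basic Fano
manifolds of Calabi--Yau type \cite{IM}. The orbifolds in its last sentence are
those of Cynk--Hulek \cite{CH}.

Both theorems are identities of formal series at a limit point of moduli, with
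complex coefficients. We do not compare integral structures. The base in
Theorem~\ref{t:0.1} is the full moduli space of $\cY$, which has codimension six
in the K\"ahler moduli of $Z$. In the six normal directions the theorem
determines the Gromov--Witten potential to second order, and we make no claim
about higher orders.

\subsection{Outline of the paper}

Section~\ref{s:1} fixes notation for orbifold quantum cohomology. In
Section~\ref{s:2} we write down a family of $I$-functions and show that they
satisfy Griffiths' relations for the higher dimensional mirror. This part
follows the method of Iritani \cite{Ir}, and the series are of the type studied
by Borisov--Horja \cite{BH}. Derivatives of an $I$-function along twisted
sectors are also used by Lee--Shoemaker \cite{LS} to obtain a full fundamental
solution over a restricted base.

Section~\ref{s:3} treats the non-ambient classes and contains the main new
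argument. They form a module over the ambient quantum ring, a fact exploited for
Fano complete intersections by Hu \cite{Hu}. On a Calabi--Yau threefold this
gives no information, so we pass to a further quotient, which has twisted
sectors of age less than one. There the module has rank $8$, and the ring acting
on it is generically the product of an algebra of rank $8$ and a \emph{field} of
degree $168$. The field must act by zero, and this determines the connection.

Section~\ref{s:4} describes the $B$ model. The two theorems are proved in
Section~\ref{s:5}.

\section{Quantum orbifold cohomology}\label{s:1}

We recall what we need from \cite{AGV} and \cite[\S2]{Ir}.

\begin{conventions}
Orbifolds are smooth Deligne--Mumford stacks over $\CC$ with projective coarse
space. We write $H(X)$ for the even cohomology of the inertia stack $IX$, with
complex coefficients. The \emph{degree} of a class is half of its age-shifted
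real degree, so divisors have degree one. All targets below have $c_1=0$ in
rational cohomology. Novikov variables are set equal to $1$, and their role is
played by the exponentials which come from the divisor equation.
\end{conventions}

\subsection{The Dubrovin connection}

Let $\cF(\tau)$, $\tau\in H(X)$, be the genus zero potential. The quantum
product is defined by
$(u\star_\tau v,w)=\partial_u\partial_v\partial_w\cF(\tau)$, where $(\ ,\ )$ is
the orbifold Poincar\'e pairing. Let $J(\tau,z)=1+\tau/z+O(z^{-2})$ be the
$J$-function, and put $\bS(\tau,z)u:=z\partial_uJ(\tau,z)$. The operator $\bS$
is invertible, and
\begin{equation}\label{e:S}
  \bS1=J,\qquad z\partial_u(\bS v)=\bS(u\star_\tau v)
  \quad\text{for constant }v.
\end{equation}

Suppose that all ages are integers and that $\tau$ varies in degree one. By the
\emph{$A$ model} we mean the trivial bundle with fiber $H(X)$, the Dubrovin
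connection
\[
  \nabla=d+d\tau\,\star_\tau,
\]
the increasing filtration by degree, and the flat pairing
$Q(u,v)=(-1)^{\deg u}(u,v)$.

\subsection{Finite quotients}

\begin{lemma}\label{l:quot}
Let a finite abelian group $G$ act on $X$, and let $X'=[X/G]$. Identify $H(X)^G$
with the cohomology of those sectors of $X'$ whose image in $G$ is trivial. For
$\tau\in H(X)^G$, the quantum products of $X$ and $X'$ agree on $H(X)^G$.
\end{lemma}

\begin{proof}
A stable map to $X'$ pulls back $X\to X'$ to a $G$-torsor on the source curve.
In genus zero, if its monodromy is trivial at all markings but one, then the
torsor is trivial. Hence $H(X)^G$ is closed under the product of $X'$. Moreover
the stack of genus zero stable maps to $X$ is a $G$-torsor over the
corresponding components for $X'$, and its obstruction theory is pulled back.
So the invariants and the pairing of $X'$ are both those of $X$ divided by
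$|G|$.
\end{proof}

\section{$I$-functions of quotients of $E^r$}\label{s:2}

\subsection{Toric data}\label{s:2.1}

We use the toric data of \cite{BB,SS}. Fix $r\geq1$, and let $(d_1,d_2,d_3)$ be
$(3,3,3)$ or $(2,4,4)$. Let $\PP$ be $\PP^2$ or $\PP(2,1,1)$ respectively, and
\[
  E:=\{X_1^{d_1}+X_2^{d_2}+X_3^{d_3}=0\}\subset\PP .
\]
The coordinates of $\PP^r$ are indexed by $K=K_1\sqcup\dots\sqcup K_r$, with
\emph{blocks} $K_j=\{j1,j2,j3\}$, and we put $d_{ja}=d_a$. Let $e_i$ be the
standard basis of $\ZZ^K$, and set
\[
  f_i:=d_ie_i,\qquad o_j:=\sum_{i\in K_j}e_i,\qquad o:=\sum_jo_j,\qquad
  |m|:=\sum_i\frac{m_i}{d_i}.
\]
An element $m\in\ZZ^K$ acts on $\PP^r$ and on $E^r$ by
$X_i\mapsto e^{2\pi\sqrt{-1}m_i/d_i}X_i$. The kernel $L_0$ of this action is
generated by the $f_i$ and the $o_j$.

Choose a lattice $L_0\subset L\subset\ZZ^K$. Put $L_+=L\cap\ZZ^K_{\geq0}$ and
\[
  \Xi:=\{p\in L_+\mid 0<|p|\leq1\}.
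\]
We will use three lattices. In the last two, $r=3$, the exponents are
$(3,3,3)$, and $k_j=\sum_{i\in K_j}m_i$:
\begin{align*}
  L_{max}&:=\{m\mid |m|\in\ZZ\},\\
  L_Z&:=\{m\mid k_1\equiv k_2\equiv k_3\bmod 3\},\\
  L'&:=\{m\mid k_2\equiv k_3\bmod 3\}.
\end{align*}
In each case \emph{$\Xi$ generates the monoid $L_+$}. For $L_{max}$, a monomial
of integral degree at least two has a factor of degree one. For $L_Z$ the
triples $(k_1,k_2,k_3)$ are generated by $(1,1,1)$ and the permutations of
$(3,0,0)$. For $L'$ they are generated by $(1,0,0)$, $(0,1,1)$, $(0,3,0)$ and
$(0,0,3)$. We call $L$ \emph{integral} if $L\subset L_{max}$.

The stack $[\PP^r/(L/L_0)]$ is toric. Its lattice is
$N=L/\bigoplus_j\ZZ o_j$, and its fan $\Sigma_0$ has the $f_i$ as ray
generators. We identify $N_\RR$ with the set of vectors in $\RR^K_{\geq0}$
having a zero coordinate in each block. The cones of $\Sigma_0$ are then faces
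of the orthant. This set contains every element of $\Xi$ other than the $o_j$.
Call a vector \emph{visible} if it has at most one nonzero coordinate in each
block, and call a cone visible if all its vectors are.

Let $\Sigma$ be obtained from $\Sigma_0$ by a sequence, possibly empty, of star
subdivisions at visible vectors $p\in\Xi$ with $|p|=1$. It is simplicial and
projective. Let $R$ be its set of ray generators, let $\cP$ be the toric
orbifold, and write
\[
  \Xi=R\sqcup S\sqcup\{o_1,\dots,o_r\}.
\]
The monomials $X_i^{d_i}$ define a toric morphism $\cP\to(\PP^2)^r$. We define
$X=X(L,\Sigma)\subset\cP$ to be the preimage of the product of the lines on
which the coordinates sum to zero. These lines are transverse to the toric
strata and miss the vertices. So $X$ is smooth, and it meets only the strata of
visible cones.

Let $h_j$ be the pullback of the $j$-th hyperplane class. Let $D_p$ be the toric
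divisor class for $p\in R$, and put $D_p=0$ for $p\in S$. Then
\begin{equation}\label{e:h}
  h_j=\sum_{p\in R}p_iD_p\qquad\text{for every }i\in K_j .
\end{equation}
It follows that $\sum h_j=\sum D_p$, that is, $c_1(X)=0$. The group $\ZZ^K/L$
acts on $X$ through the torus of $\cP$. We write
\[
  H_0(X):=H(X)^{\ZZ^K/L}.
\]
This subspace contains every class restricted from $I\cP$.

An element $m\in\ZZ^3$ multiplies the holomorphic form of $E$ by
$e^{2\pi\sqrt{-1}|m|}$, so it is a translation exactly when $|m|\in\ZZ$. The
quotient of $E$ by these translations is $\bar E$, or $\CC/\ZZ[\sqrt{-1}]$ in
the quartic case. Hence the $X(L_{max},\Sigma_0)$ include the orbifolds of
Theorem~\ref{t:0.2}, and $X(L_Z,\Sigma_0)=\cZ$. Suppose that $r=3$, that $L$ is
integral, and that we subdivide at all visible vectors of degree one. The
maximal visible cones are then cones over empty lattice triangles, so $X$ is a
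smooth crepant resolution. For $L_Z$ the new rays are the $27$ vectors
$e_{1a}+e_{2b}+e_{3c}$, and $X=Z$.

\subsection{$I$-functions}\label{s:2.2}

Introduce the polynomial
\[
  W:=\sum_{p\in R\cup S}b_px^p-\sum_ja_jx^{o_j}.
\]
Put $b_{o_j}=-a_j$ and $\partial_p=\partial/\partial b_p$, so that
$\partial_pW=x^p$ for all $p\in\Xi$. For $L_Z$, $W$ is the general polynomial
\eqref{e:W}. Set $\deg b_p=1-|p|$ and $\deg z=1$. We write $t$ for the
collection of variables $b_p$ with $|p|<1$. It is empty if $L$ is integral.

For $l\in\QQ^R\times\ZZ_{\geq0}^S$ let
$\sigma(l)=\{p\in R\mid l_p\notin\ZZ_{\geq0}\}$. For $m\in L_+$, let $\Lambda_m$
be the set of pairs $(l,n)$, with $n\in\QQ^r$, such that $\sigma(l)$ spans a
cone of $\Sigma$ and
\begin{equation}\label{e:Lambda}
  m+\sum_{p\in R\cup S}l_p\,p=\sum_jn_jo_j .
\end{equation}
In each block $K_j$ there is an index $i$ with $p_i=0$ for all $p\in\sigma(l)$.
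Reading \eqref{e:Lambda} at this index gives
\begin{equation}\label{e:n}
  n_j\in\ZZ,\qquad n_j\geq\min_{i\in K_j}m_i .
\end{equation}
Therefore $v(l):=\sum_p\langle-l_p\rangle p$ lies in $L$, where
$\langle\ \rangle$ is the fractional part. It labels a sector of $\cP$, with
fundamental class $\ii_{v(l)}$.

\begin{definition}
Put
\[
  \tau_0:=\sum_{p\in R}D_p\log b_p-\sum_jh_j\log a_j,\qquad
  \gamma(l,D):=
  \frac{\prod_{\langle k\rangle=\langle l\rangle,\;k\leq0}(D+kz)}
       {\prod_{\langle k\rangle=\langle l\rangle,\;k\leq l}(D+kz)} .
\]
If all $n_j\geq1$, let $U(l,n)$ be the restriction to $IX$ of
\[
  e^{\tau_0/z}\prod_{p\in R\cup S}b_p^{l_p}\gamma(l_p,D_p)\cdot
  \prod_j\Bigl(a_j^{-n_j}\prod_{k=1}^{n_j-1}(h_j+kz)\Bigr)\cdot\ii_{v(l)} .
\]
For $m\in o+L_+$ define
\[
  I_m:=\sum_{(l,n)\in\Lambda_m}U(l,n).
\]
\end{definition}

By \eqref{e:n} every term is defined. By \eqref{e:Lambda}, $I_m$ is homogeneous
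of degree $|m|-r$. The factor $\gamma(l_p,D_p)$ is divisible by $D_p$ when $l_p$
is a negative integer. Hence
\begin{equation}\label{e:supp}
  \text{$U(l,n)$ is supported on the closed stratum of $\sigma(l)$.}
\end{equation}
In particular $U(l,n)=0$ unless $\sigma(l)$ spans a visible cone, and
$D_pU(l,n)=0$ unless $\sigma(l)\cup\{p\}$ spans a cone.

We now specify the ring of coefficients. Choose a strictly convex piecewise
linear function $\psi$ on $\Sigma$. Assign weights
\[
  \wt b_p=\psi(p)\ \ (p\in R),\qquad \wt b_p=\psi(p)+1\ \ (p\in S),\qquad
  \wt a_j=0 .
\]
We allow series in $b_p^{\pm1/\kappa}$ $(p\in R)$, $b_p$ $(p\in S)$ and
$a_j^{\pm1}$ with finitely many terms below any given weight. Here $\kappa$ is a
fixed, sufficiently divisible integer. Let $\cA$ be the ring of such series
which do not involve $t$. A homogeneous series lies in $\cA[t]$. By comparing
terms of lowest weight, one sees that $\cA$ is a domain, and that the elements
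of its fraction field $\Bbbk$ killed by all $\partial_p$ are the complex
numbers.

Let $\sigma\supset\sigma(l)$ be a maximal cone, and let $\psi_\sigma$ be the
linear function on $N_\RR$ which agrees with $\psi$ on $\sigma$. The weight of
$\prod b_p^{l_p}$ is
\[
  -\psi_\sigma(m)+\sum_p\bigl(\wt b_p-\psi_\sigma(p)\bigr)l_p .
\]
The generators of $\sigma$ contribute zero. For every other $p$ the coefficient
is positive and $l_p\in\ZZ_{\geq0}$, and these $l_p$ determine $(l,n)$. So
$e^{-\tau_0/z}I_m$ is an allowed series. For $m=o$, all terms with $l\neq0$ have
positive weight. By homogeneity we may write
\begin{equation}\label{e:mirrormap}
  I_o=F\cdot\bigl(1+\tau/z+O(z^{-2})\bigr),
\end{equation}
where $F\in\cA$ is invertible and $\tau-\tau_0$ has positive weight. We call
$\tau$ the \emph{mirror map}. It can be substituted into Gromov--Witten
generating functions, because the weight of $e^{\tau_0\cdot\beta}$ is the degree
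of $\beta$ against the ample class $\sum\psi(p)D_p$.

\begin{theorem}[\cite{CCIT1,CCIT2,CCIT3}; see also \cite{Ir}]\label{t:CCIT}
Let $X$ be a smooth complete intersection in a projective toric orbifold, cut
out by nef line bundles pulled back from the coarse space. If an $S$-extended
twisted $I$-function has the form $F(1+\tau/z+O(z^{-2}))$ with $F$ an invertible
scalar, then its restriction to $X$ is $F\cdot J(\tau,z)$. In our situation,
\[
  I_o=F\cdot J(\tau,z).
\]
\end{theorem}

Indeed, $a_1\cdots a_rI_o$ is the restricted $S$-extended $I$-function. To
compare notation, write each $s\in S$ as $\sum_ps^pp$ in its minimal cone. The
term with curve class $\delta$ and extended exponents $k_s$ has
\[
  l_s=k_s,\qquad l_p=D_p\cdot\delta-\sum_sk_ss^p,\qquad n_j-1=h_j\cdot\delta .
\]
The divisor parameter is $\tau_0$, and the extended variables are
$b_s\prod_pb_p^{-s^p}$.

\begin{proposition}\label{p:rel}
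\textup{(i)} For $m\in o+L_+$ and $p\in\Xi$ we have $z\partial_pI_m=I_{m+p}$.

\textup{(ii)} Let $i\in K$, and let $m\in L_+$ satisfy $m_k\geq1$ for all
$k\neq i$. Then
\begin{equation}\label{e:relI}
  zm_iI_m+\sum_{p\in\Xi}p_ib_pI_{m+p}=0,
\end{equation}
where terms with coefficient zero are omitted.
\end{proposition}

\subsection{Proof of Proposition~\ref{p:rel}}

(i) Let $p\in R\cup S$, and let $\epsilon_p$ be the corresponding unit vector.
Since $(D+lz)\gamma(l,D)=\gamma(l-1,D)$, we have
\begin{equation}\label{e:shift1}
  zb_p\partial_pU(l,n)=(D_p+l_pz)U(l,n)=b_pU(l-\epsilon_p,n).
\end{equation}
Every element of $\Lambda_{m+p}$ has the form $(l-\epsilon_p,n)$ with
$(l,n)\in\Lambda_m$. If $(l-\epsilon_p,n)\notin\Lambda_{m+p}$, then $l_p=0$, and
either $p\in S$ or $\sigma(l)\cup\{p\}$ does not span a cone. In both cases the
middle term of \eqref{e:shift1} is zero. This proves (i) for $p\in R\cup S$.
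Similarly
\begin{equation}\label{e:shift2}
  za_j\partial_{o_j}U(l,n)=(h_j+n_jz)U(l,n)=a_jU(l,n+\epsilon_j),
\end{equation}
and $(l,n)\mapsto(l,n+\epsilon_j)$ is a bijection
$\Lambda_m\to\Lambda_{m+o_j}$.

(ii) Let $i\in K_j$. Use the shifts above to group the terms of \eqref{e:relI}
according to $(l,n)\in\Lambda_m$. If all entries of $n$ are positive, the group
adds up to
\[
  \Bigl(zm_i+\sum_{p\in R\cup S}p_i(D_p+l_pz)-(h_j+n_jz)\Bigr)U(l,n).
\]
This vanishes by \eqref{e:h} and \eqref{e:Lambda}.

By \eqref{e:n}, the only other possibility is $m_i=n_j=0$. Again by \eqref{e:n},
such a pair contributes nothing to $I_{m+p}$ for $p\in R\cup S$ with $p_i>0$.
The group is therefore the single term $-a_jU(l,n+\epsilon_j)$. For each of the
two indices $k\in K_j\setminus\{i\}$, equation \eqref{e:Lambda} gives
$\sum l_pp_k=-m_k<0$. So some $p\in\sigma(l)$ has $p_k>0$. The cone spanned by
$\sigma(l)$ is thus not visible, and the term vanishes by \eqref{e:supp}. \qed

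\section{$A$ model of the $Z$-manifold}\label{s:3}

\subsection{The Jacobian ring and the quantum product}

We first draw a consequence of Section~\ref{s:2} for any of our pairs
$(L,\Sigma)$. The Jacobian ring
$\Jac(W)=\cA[t][x]/(\partial W/\partial x_i)$ is graded by $\ZZ^K/L$. Let
$\Jac(W)^L$ be its neutral part, which is spanned by the $x^m$ with $m\in L_+$.

\begin{proposition}\label{p:chi}
Put $\Upsilon_m:=\bS(\tau,z)^{-1}I_m$. Then $\Upsilon_m$ belongs to
$H_0(X)\otimes\cA[t,z]$ and is homogeneous of degree $|m|-r$. The formula
\[
  \chi(x^m):=F^{-1}\Upsilon_{o+m}\big|_{z=0}
\]
defines a ring homomorphism
\[
  \chi:\Jac(W)^L\to\bigl(H_0(X)\otimes\cA[t],\star_\tau\bigr),
\]
and $\chi(x^p)=\partial_p\tau$ for $p\in\Xi$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:CCIT}, \eqref{e:S} and Proposition~\ref{p:rel}(i),
\begin{equation}\label{e:Ups}
  \Upsilon_o=F\cdot1,\qquad
  \Upsilon_{m+p}=z\partial_p\Upsilon_m+\partial_p\tau\star_\tau\Upsilon_m .
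\end{equation}
The product $\star_\tau$ is homogeneous because $\deg\tau=1$ and $c_1(X)=0$. It
is $\ZZ^K/L$-equivariant because $\tau$ is invariant. As $\Xi$ generates $L_+$,
the first assertion follows by induction. Setting $z=0$ in \eqref{e:Ups} shows
that $\chi$ is multiplicative on monomials and that $\chi(x^p)=\partial_p\tau$.

The $\Upsilon_m$ satisfy \eqref{e:relI}. At $z=0$ this says that $\chi$ kills
$x^{m-o+e_i}\,\partial W/\partial x_i$. These elements span the neutral part of
the Jacobian ideal.
\end{proof}

\subsection{The non-ambient classes}\label{s:3.2}

For the rest of this section $L=L_Z$, and $X$ is $\cZ$ or $Z$. Let
$w_1,w_2,w_3$ be the linear coordinates on $\bar E^3$. For $j\neq k$, let
$\alpha_{jk}\in H^2(X)$ be the pullback of the class of
$dw_j\wedge d\bar w_k$ on $\bar E^3/\mu_3$. The even Betti numbers of
$\bar E^3/\mu_3$ are $1,9,9,1$, and each fixed point adds one class of degree
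one and one of degree two. Thus
\begin{equation}\label{e:dec}
  H(X)=H_0(X)\oplus\bigoplus_{j\neq k}V_{jk},\qquad
  V_{jk}:=\CC\alpha_{jk}\oplus\CC h_i\alpha_{jk},
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. The graded pieces of $H_0(X)$ have dimensions
$1,30,30,1$. The group $\ZZ^K/L$ acts by rotating the factors of $\bar E^3$, and
it acts on the seven summands by distinct characters. Each summand is therefore
preserved by the Dubrovin connection along $\tau$.

Now apply Section~\ref{s:2} with $r=1$, exponents $(3,3,3)$ and $L=L_{max}$. The
target is $\bar E$, and the polynomial is a general ternary cubic. The mirror
map has the form $\vartheta\cdot h$, where $h$ is the class $h_1$ on $\bar E$
and $\vartheta$ is a scalar series. Write $\vartheta(W_i)$ for this series in
the coefficients of the cubic $W_i$ of \eqref{e:W}.

\begin{theorem}\label{t:A}
For $\{i,j,k\}=\{1,2,3\}$,
\[
  d\tau\star_\tau\alpha_{jk}=d\vartheta(W_i)\cdot h_i\alpha_{jk},\qquad
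  d\tau\star_\tau h_i\alpha_{jk}=0 .
\]
In particular the connection on $V_{jk}$ does not depend on $W_j$, $W_k$ or $T$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:A}}

The second equation holds because $V_{jk}$ has no class of degree three. We
prove the first for $\alpha:=\alpha_{23}$. The other cases differ only in
notation.

\subsubsection{An auxiliary orbifold}

Let $X'=X(L',\Sigma)$, with the same fan and the same ray generators as for $X$.
Then $X'=[X/\mu_3]$, where $\mu_3=L'/L_Z$ rotates the first factor of
$\bar E^3$. The two lattices have the same nonnegative vectors of degree one. So
we may use the same ring $\cA$ for both, and the polynomial attached to $L'$ is
\[
  W'=W+\lambda(x_1)+q(x_1)+B(x_2,x_3).
\]
Here $\lambda$ is linear, $q$ is quadratic and $B$ is bilinear. Their $3+6+9$
coefficients are the variables $t$. Let $\tau'$ and $\chi'$ be the mirror map
and the homomorphism of Proposition~\ref{p:chi} for $X'$.

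\begin{lemma}\label{l:field}
There is a decomposition of algebras
\[
  \Jac(W')^{L'}\otimes_{\cA[t]}\Bbbk(t)=A_0\times A_1,
\]
where $A_1$ is a field of degree $168$ over $\Bbbk(t)$, and every monomial which
involves $x_2$ or $x_3$ has image zero in $A_0$.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\mathbb A^9_x\times\mathbb A^{18}_t$ be the relative
critical scheme of $W'$ over $\Bbbk$. The cubics $W$, $W_1$, $W_2$, $W_3$ are
smooth, since their coefficients are generic. By B\'ezout's theorem, the generic
fiber $\mathcal C_\eta$ over $\Bbbk(t)$ is finite of length $2^9=512$. Let $A$
be the matrix of the bilinear form $B+T(x_1,\cdot,\cdot)$. The equations of
$\mathcal C$ are
\begin{equation}\label{e:crit}
  \nabla\lambda=-\nabla_{x_1}(W+q),\qquad
  Ax_3=-\nabla W_2(x_2),\qquad
  A^{\top}x_2=-\nabla W_3(x_3).
\end{equation}

Consider first a point of $\mathcal C_\eta$ with $x_2=x_3=0$. There $x_1$ is
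algebraic over $\Bbbk(\lambda,q)$, while the entries of $B$ are independent
variables. Hence $\det A\neq0$. By \eqref{e:crit}, the ideal $(x_2,x_3)$ of the
local ring equals its square, so it is zero. These points together form the
critical scheme of $W_1+q+\lambda$, of length $8$. Call its algebra $A_0$.

Next let $\mathcal C^\circ\subset\mathcal C$ be the open subscheme
$(x_2,x_3)\neq0$. On it $x_2$ and $x_3$ are both nonzero, by \eqref{e:crit} and
the smoothness of $W_2$ and $W_3$. Eliminate $\lambda$ with the first equation,
and use $A$ in place of $B$ as a coordinate. For nonzero $x_2$ and $x_3$, the
linear map $A\mapsto(Ax_3,A^\top x_2)$ has image the hyperplane
\[
  \{(u,v)\mid x_2\cdot u=x_3\cdot v\}.
\]
By Euler's formula, $\mathcal C^\circ$ is therefore a bundle of affine spaces
over
\[
  \{W_2(x_2)=W_3(x_3),\ x_2\neq0,\ x_3\neq0\}.
\]
This is an open subset of the cone over a smooth cubic fourfold. So
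$\mathcal C^\circ$ is integral, and its generic fiber is the spectrum of a field
of degree $512-8=504$.

Finally, $\Jac(W')^{L'}$ is the ring of invariants of the automorphism
$(x_1,x_2,x_3)\mapsto(x_1,\zeta x_2,\zeta^2x_3)$. This automorphism is trivial
on $A_0$ and nontrivial on the field. The fixed field $A_1$ has degree
$504/3=168$.
\end{proof}

\begin{lemma}\label{l:van}
If $x^p$ is a monomial of $W$ which involves $x_2$ or $x_3$, then
$\partial_p\tau\star_\tau\alpha=0$.
\end{lemma}

\begin{proof}
The class $\alpha$ descends to $X'$. Let $M\subset H(X')$ be the eigenspace of
$\ZZ^K/L'$ which contains it. We claim that $\dim M=8$.

If $X=\cZ$, then $X'=[\bar E/\mu_3]\times[\bar E^2/\mu_3]$ and
$M=H([\bar E/\mu_3])\otimes\alpha$, which has dimension $2+6$. If $X=Z$, the
untwisted sector contributes $V_{23}$. The fixed locus of $\mu_3$ on $Z$
consists of nine rational curves and three copies of the resolution of
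$\bar E^2/\mu_3$. For each of the two nontrivial elements of $\mu_3$, each
surface contributes the restriction of $\alpha$, and the curves contribute
nothing. The total is again $2+6$.

The image of $\chi'$ consists of invariant classes. So quantum multiplication at
$\tau'$ makes $M\otimes\Bbbk(t)$ a module over $A_0\times A_1$. A nonzero
$A_1$-module has dimension at least $168$ over $\Bbbk(t)$. Hence the action
factors through $A_0$, and Lemma~\ref{l:field} gives
\[
  \partial_p\tau'\star_{\tau'}\alpha=\chi'(x^p)\star_{\tau'}\alpha=0 .
\]
This is an identity in $M\otimes\cA[t]$, so we may set $t=0$. The series $I_o$
of $X'$ then becomes that of $X$, term by term, and so $\tau'$ becomes $\tau$.
Lemma~\ref{l:quot} completes the proof.
\end{proof}

\subsubsection{Reduction to one factor}

Put $\bar\alpha=\alpha_{32}$ and $c=\int_Xh_1\alpha\bar\alpha\neq0$. Since
$d\tau\star_\tau\alpha$ is a multiple of $h_1\alpha$, we have
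\[
  d\tau\star_\tau\alpha=d\varphi\cdot h_1\alpha,\qquad
  \varphi:=c^{-1}(\partial_\alpha\partial_{\bar\alpha}\cF)(\tau).
\]
We will show that $\varphi=\vartheta(W_1)$.

The class $\alpha$ restricts to zero on every fiber of the second and third
projections $X\to\bar E/\mu_3$. It therefore kills any class supported on such a
fiber. In particular it kills $h_2$, $h_3$, the twisted sectors, and each $D_p$
for which $x^p$ involves $x_2$ or $x_3$. By \eqref{e:h},
\begin{equation}\label{e:Dalpha}
  D_{f_i}\,\alpha=\tfrac13h_1\alpha\qquad(i\in K_1).
\end{equation}
Define $t_1$ by $\tau\cup\alpha=t_1h_1\alpha$. Its logarithmic part is
$\frac13\sum_{i\in K_1}\log b_{f_i}-\log a_1$. Let $\tau_{tw}$ be the twisted
part of $\tau$, which is zero for $X=Z$. The divisor equation gives
\begin{equation}\label{e:phi}
  \varphi=t_1+\frac1c\sum_{\beta\neq0}\sum_{k\geq0}
  (\alpha\cdot\beta)(\bar\alpha\cdot\beta)\,\frac{e^{\tau\cdot\beta}}{k!}\,
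  \langle\tau_{tw},\dots,\tau_{tw}\rangle_{0,k,\beta}.
\end{equation}

The series $a_2a_3e^{-\tau_0/z}I_o$, $a_2a_3F$, $\tau-\tau_0$ and
$e^{\tau\cdot\beta}$ contain no positive power of $a_2$ or $a_3$. On such series
we may set $a_2^{-1}=a_3^{-1}=0$. This is a ring homomorphism, which we call
\emph{reduction}. By Lemma~\ref{l:van} with $p=o_2$ and $p=o_3$, the series
$\varphi$ is independent of $a_2$ and $a_3$. So it equals its reduction.

If $h_2\cdot\beta>0$, then $e^{\tau\cdot\beta}$ reduces to zero. If
$h_2\cdot\beta=0$, a connected curve of class $\beta$ lies in a fiber of the
second projection, and so $\alpha\cdot\beta=0$. Hence the sum in \eqref{e:phi}
reduces to zero, and \emph{$\varphi$ is the reduction of $t_1$}.

To compute it we reduce $a_2a_3\,I_o\cup\alpha$. Only the terms with
$n_2=n_3=1$ survive. For these, \eqref{e:Lambda} gives
\[
  \sum_pl_pp_i=0\qquad(i\in K_2\cup K_3).
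\]
Suppose that $l_p\neq0$ for some $p$ with $p_i>0$, where $i\in K_2\cup K_3$.
Then $l_{p'}<0$ for some $p'$ with $p'_i>0$. By \eqref{e:supp} the term is
supported on the fiber $\{X_i=0\}$, and $\alpha$ kills it.

In the remaining terms $l$ is supported on monomials in $x_1$. These terms are
indexed exactly by the set $\Lambda_o$ for $r=1$, because the subdivisions do
not change the cones spanned by the $f_i$ with $i\in K_1$. If $v(l)\neq0$, then
the entries of $v(l)$ lie in $\{0,1,2\}$ and their sum is divisible by $3$. So
$v(l)$ is not visible, and the term vanishes both for $X$ and for $\bar E$. If
$v(l)=0$, then \eqref{e:Dalpha} matches the relation $D_{f_i}=h/3$ on $\bar E$.
We conclude that the reduction of $a_2a_3\,I_o\cup\alpha$ is
\[
  I_o^{\bar E}\big|_{h=h_1}\cup\alpha
  =F^{\bar E}\cdot\bigl(\alpha+\vartheta(W_1)\,h_1\alpha/z\bigr).
\]
Comparing with \eqref{e:mirrormap}, the reduction of $t_1$ is $\vartheta(W_1)$.
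This proves Theorem~\ref{t:A}. \qed

\begin{remark}
Here is a check of the identity $\varphi=\vartheta(W_1)$ for $X=Z$. It is not
used in any proof. Fix $a$, and let $p,p',p''$ be the vectors
$e_{1a}+e_{2b}+e_{3b}$, $b=1,2,3$. By \eqref{e:Dalpha}, the monomial
$b_pb_{p'}b_{p''}/(b_{f_{1a}}a_2a_3)$ occurs in $t_1$ with coefficient $1/3$. It
must cancel in \eqref{e:phi}. There are three $(-1,-1)$-curves with these
intersection numbers. They lie in the surface $D_{f_{1a}}$ and come from graphs
of automorphisms of $\bar E$. Each has
$(\alpha\cdot\beta)(\bar\alpha\cdot\beta)/c=-1/9$, so together they contribute
$-1/3$.
\end{remark}

\section{Periods and the $B$ model}\label{s:4}

\subsection{Griffiths' residues}

Let $L$ be integral. Then $W$ is weighted homogeneous, and it defines a
quasi-smooth hypersurface $Y$ of dimension $3r-2$ over $\Bbbk$. The ambient
space is $\PP^{3r-1}$ or $\PP(1^{2r},2^r)$. The group
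$\Gamma=\operatorname{Hom}(\ZZ^K/L,\CC^*)$ acts on $Y$. By the \emph{$B$ model}
we mean the $\Bbbk$-vector space
\[
  \sH:=H^{3r-2}_{prim}(Y)^\Gamma
\]
with its Gauss--Manin connection, Hodge filtration and cup product. In this
section and the next, Jacobian rings are taken over $\Bbbk$ and graded by
$\deg x^m=|m|$.

Let $\Omega_0$ be the contraction of $\bigwedge dx_i$ with the Euler field. For
$m\in o+L_+$ put
\[
  \omega_m:=(-1)^{|m|}(|m|-1)!\,\Res\frac{x^{m-o}\,\Omega_0}{W^{|m|}}\in\sH .
\]

\begin{theorem}[\cite{Gr,St}]\label{t:Gr}
The $\omega_m$ span $\sH$. The span $P_k$ of those with $|m|\leq r+k$ is the
step $F^{2r-1-k}$ of the Hodge filtration. The assignment
$x^m\mapsto\omega_{o+m}$ induces isomorphisms
$\Jac(W)^L_k\cong P_k/P_{k-1}$.
\end{theorem}

The socle of $\Jac(W)$ is spanned by the Hessian, which is $\Gamma$-invariant of
degree $r$. Hence $\Jac(W)^L$ is a graded Gorenstein algebra with socle in
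degree $r$.

Differentiating under the residue gives
\begin{equation}\label{e:GM}
  \nabla^{GM}_{\partial_p}\omega_m=\omega_{m+p}.
\end{equation}
Let $m$ and $i$ be as in Proposition~\ref{p:rel}(ii), and put
$g=x^{m-o+e_i}$ and $k=|m|$. The form
\[
  \Bigl(\frac{\partial g/\partial x_i}{W^k}
  -k\,\frac{g\,\partial W/\partial x_i}{W^{k+1}}\Bigr)\Omega_0
\]
is exact. Therefore
\begin{equation}\label{e:relB}
  m_i\omega_m+\sum_{p\in\Xi}p_ib_p\,\omega_{m+p}=0 .
\end{equation}

\begin{lemma}\label{l:pres}
The relations \eqref{e:relB} span all linear relations among the $\omega_m$.
\end{lemma}

\begin{proof}
Consider the vector space defined by these generators and relations, filtered by
$|m|$. The leading part of \eqref{e:relB} corresponds to
$g\,\partial W/\partial x_i$. So the associated graded space is a quotient of
$\Jac(W)^L$. By Theorem~\ref{t:Gr} this vector space has dimension at most
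$\dim\sH$, and it surjects onto $\sH$.
\end{proof}

\subsection{The mirror of the $Z$-manifold}\label{s:4.2}

Let $L=L_Z$. Modulo scalars, $\Gamma$ is the group $\mu_3$ of the Introduction,
so $\sH=H^7(Y)^{\mu_3}$. The dimensions of $\Jac(W)^L$ can be computed at the
Fermat cubic, where the squarefree monomials form a basis. The triples
$(k_1,k_2,k_3)\in\{0,3\}^3$ contribute $1,3,3,1$. The triples $(1,1,1)$ and
$(2,2,2)$ contribute $27$ each. Thus $\sH$ has Hodge numbers $1,30,30,1$.

A generator of $\mu_3$ acts on the normal bundle of $C_i\subset Y$ with
eigenvalues $\zeta$ and $\zeta^2$, each of multiplicity three. So the two
twisted sectors supported on $C_i$ have age $3$, and we obtain \eqref{e:CR}.
Each copy of $H^1(C_i)$ has Hodge types $(4,3)$ and $(3,4)$, and carries the
Gauss--Manin connection of $C_i$. The orbifold pairing couples the two copies by
a multiple of the cup product.

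\section{Mirror Theorem for the $Z$-manifold: $A(Z)\equiv B(\cY)$}\label{s:5}

Throughout this section the Dubrovin connection is pulled back by the mirror map
\eqref{e:mirrormap}, and scalars are extended to $\Bbbk$.

\subsection{A correspondence of generators}

\begin{proposition}\label{p:Phi}
Let $L$ be integral and $X=X(L,\Sigma)$. The formula
\[
  \Phi(\omega_m):=\Upsilon_m\big|_{z=1}
\]
defines an injective map $\Phi:\sH\to H_0(X)\otimes\Bbbk$. It intertwines the
connections, is strictly compatible with the filtrations, and pulls back $Q$ to
a nonzero constant multiple of the cup product. The associated graded map is
$F\chi$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{l:pres} and \eqref{e:relI}. It is flat by
\eqref{e:Ups} and \eqref{e:GM}. Since $\Upsilon_m$ is polynomial in $z$ and
homogeneous of degree $|m|-r$, the space $\Phi(P_k)$ lies in degrees at most
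$k$, and $\operatorname{gr}\Phi=F\chi$.

We have $\chi(a_jx^{o_j})=-a_j\,\partial\tau/\partial a_j$, which equals $h_j$
up to terms of positive weight. Hence
\begin{equation}\label{e:top}
  \chi(a_1\cdots a_r\,x^o)=h_1\cdots h_r+(\text{positive weight})\neq0 .
\end{equation}
So $\chi$ is nonzero on the socle of the Gorenstein algebra $\Jac(W)^L$, and is
therefore injective. It follows that $\Phi$ is injective and strict.

Write $Q(\Phi u,\Phi v)=\int_Y(\Theta u)\cup v$. Both pairings are flat, so
$\Theta$ is a flat endomorphism of $\sH$. For degree reasons
$Q(\Phi P_0,\Phi P_{r-1})=0$. The orthogonal of $P_{r-1}$ under the cup product
is $P_0=\Bbbk\,\omega_o$. Thus $\Theta\omega_o=\theta\omega_o$ for some
$\theta\in\Bbbk$. The characteristic polynomial of a flat endomorphism has
constant coefficients, so $\theta\in\CC$. By \eqref{e:GM} the derivatives of
$\omega_o$ span $\sH$, and hence $\Theta=\theta$. Finally $\theta\neq0$, because
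$Q(\Phi\omega_o,\Phi\omega_{2o})\neq0$ by \eqref{e:top}.
\end{proof}

\begin{remark}\label{r:KS}
The space $\Jac(W)^L_1$ is the tangent space to the moduli of $\Gamma$-invariant
hypersurfaces, and the Kodaira--Spencer map sends $\partial_p$ to $x^p$. Since
$\partial_p\tau=\chi(x^p)$, the differential of the mirror map factors through
this tangent space, on which it is the injective map $\chi$.
\end{remark}

\subsection{Mirror Theorem in all moduli}

\begin{theorem}\label{t:all}
Let $L=L_{max}$. In the quartic case assume that $r$ is odd. Suppose that
$\Sigma=\Sigma_0$ or that $r=3$. Then $\Phi$ is an isomorphism
\[
  H^{3r-2}_{prim}(Y)\;\cong\;\bigoplus_pH^{p,p}_{CR}(X)\otimes\Bbbk
\]
from the $B$ model to the $A$ model. The differential of the mirror map is an
isomorphism from the tangent space to the moduli of $Y$ onto
$H^{1,1}_{CR}(X)\otimes\Bbbk$.
\end{theorem}

\begin{proof}
Here $\Gamma$ acts trivially on $Y$. By Proposition~\ref{p:Phi} and
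Remark~\ref{r:KS}, it remains to identify the image of $\Phi$. First let
$\Sigma=\Sigma_0$.

Consider a single factor, and let $g\in\ZZ^3/L_0$. We compare two numbers: the
dimension of $H^*(E^g)^{\ZZ^3}$, and the number of monomials with exponent
congruent to $g$ in the standard basis of the Fermat Jacobian ring. In the cubic
case both are $2$ for $g=0$, are $1$ for $g=\pm e_a$, and are $0$ for the two
translations. In the quartic case both are $2$ for $g=0$ and for
$g=2e_2\equiv2e_3$, are $1$ for $g=e_1,\pm e_2,\pm e_3$, and are $0$ for the
translation. Multiplying over the factors and summing over $L/L_0$ gives
\[
  \dim H_0(X)=\dim\Jac(W)^L .
\]
So the image of $\Phi$ is $H_0(X)\otimes\Bbbk$.

The classes in $H_0(X)$ are products of fundamental classes and point classes,
so they have type $(p,p)$. Now consider a class in the sector
$(g_1,\dots,g_r)$ on which $\ZZ^K/L$ acts by a nontrivial character
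$m\mapsto e^{2\pi\sqrt{-1}k|m|}$. This character must occur in each
$H^*(E^{g_j})$. If $g_j=0$, it occurs only for $k\equiv\pm1$, in $H^1(E)$. If
$g_j\neq0$, then $g_j$ is not a translation and acts trivially on
$H^*(E^{g_j})$. Thus $|g_j|\notin\ZZ$ and $k|g_j|\in\ZZ$. This happens only in
the quartic case, with $k\equiv2$ and $|g_j|\equiv1/2$. It would then happen for
every $j$, which is impossible since $\sum|g_j|\in\ZZ$ and $r$ is odd. Hence
\[
  H^*_{CR}(X)=H_0(X)\oplus H^{r,0}\oplus H^{0,r},
\]
and the theorem follows for $\Sigma_0$.

For $r=3$ this shows that $X(L,\Sigma_0)$ is rigid. Its even Betti numbers are
those of $\Jac(W)^L$, namely $1,84,84,1$ or $1,90,90,1$. For any other $\Sigma$,
the orbifold $X(L,\Sigma)$ is a crepant partial resolution, so it has the same
orbifold Hodge numbers \cite{Ya}. The injective map $\Phi$ is therefore onto
$H(X)\otimes\Bbbk$.
\end{proof}

\subsection{Mirror Theorem for the $Z$-manifold}

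\begin{theorem}\label{t:Z}
Let $X$ be $Z$ or $\cZ$, and let $\tau$ be the mirror map \eqref{e:mirrormap}.
Its differential is an isomorphism from the tangent space to the moduli of $\cY$
onto $H^2_0(X)\otimes\Bbbk$. There is an isomorphism
\[
  H^7_{CR}(\cY)\;\cong\;H^{even}_{CR}(X)\otimes\Bbbk
\]
which takes the Gauss--Manin connection to the Dubrovin connection, the Hodge
filtration to the filtration by degree, and the orbifold pairing to a nonzero
constant multiple of $Q$.
\end{theorem}

\begin{proof}
We match the summands of \eqref{e:CR} with those of \eqref{e:dec}. By
Sections~\ref{s:3.2} and~\ref{s:4.2}, both $\sH$ and $H_0(X)$ have graded
dimensions $1,30,30,1$. Proposition~\ref{p:Phi} therefore gives an isomorphism
$H^7(Y)^{\mu_3}\cong H_0(X)\otimes\Bbbk$, and Remark~\ref{r:KS} gives the
statement about $d\tau$.

Next apply Theorem~\ref{t:all} with $r=1$ to the cubic $W_i$. We use the weights
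obtained by restricting $\psi$ to the block $K_i$, so that the coefficient field
is a subfield of $\Bbbk$. The quantum product of $\bar E$ is the cup product.
We obtain a filtered isomorphism
\[
  \bigl(H^1(C_i),\nabla^{GM}\bigr)\cong
  \bigl(\Bbbk[h]/(h^2),\ d+d\vartheta(W_i)\,h\bigr).
\]
By Theorem~\ref{t:A}, the map $1\mapsto\alpha_{jk}$, $h\mapsto h_i\alpha_{jk}$
identifies the right side with $V_{jk}\otimes\Bbbk$ and its Dubrovin connection.
We send the two copies of $H^1(C_i)$ in \eqref{e:CR} to $V_{jk}$ and $V_{kj}$ in
this way. The types $(4,3)$ and $(3,4)$ go to the degrees one and two, as they
do under $\Phi$.

On both sides the pairing couples these two summands with each other and with
nothing else. In the bases $1,h$ it is a nonzero constant multiple of the
determinant. On the $B$ side this follows from Proposition~\ref{p:Phi} for
$r=1$, and on the $A$ side from the definition of $Q$. After rescaling the map
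on one of the two copies, the ratio of the pairings is the same constant as for
$\Phi$.
\end{proof}

\begin{remark}
In enumerative terms, let $N_\beta$ be the genus zero invariants of $Z$. The
periods of the cubic sevenfold compute
$\sum_\beta N_\beta e^{\tau\cdot\beta}$ for $\tau\in H_0^2(Z)$. By
\eqref{e:phi}, the periods of its fixed curves compute the second moments in the
remaining directions:
\[
  \sum_{\beta\neq0}(\alpha_{23}\cdot\beta)(\alpha_{32}\cdot\beta)\,
  N_\beta\,e^{\tau\cdot\beta}
  =\bigl(\vartheta(W_1)-t_1\bigr)\int_Zh_1\alpha_{23}\alpha_{32}.
\]
The factor $\vartheta(W_1)-t_1$ is the difference between the mirror map of the
curve $C_1$ and the corresponding component of the mirror map of $\cY$.
\end{remark}

\end{document}
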